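\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\stkw}{\mathfrak{W}}
\newcommand{\shaut}{\mathcal{A}ut}
\newcommand{\stkAut}{\mathfrak{Aut}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WKB}{WKB}
\DeclareMathOperator{\Gev}{Gev}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Classification of Gevrey quantization algebroids]
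{Classification of Gevrey deformation quantization algebroids
on complex symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary associative deformations of the product of functions
on the sheaf of holomorphic symbols of Gevrey index $s$. No estimate,
continuity or local model is assumed. We show that a complex symplectic
manifold $X$ has such quantizations only for $s\geq1$, that they are then
locally isomorphic to the standard one, and that the corresponding algebroids
are classified by $H^2(X;k_s^\times)$, where $k_s$ is the field of Gevrey
Laurent series. For $s=1$ this extends Polesello's classification of
WKB-algebroids.

\medskip\noindent
{\bf Mathematics Subject Classification}: 53D55, 35A27, 32U05
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a complex symplectic manifold of positive dimension, and
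set $\hbar=\tau^{-1}$. In a symplectic chart, WKB operators are Laurent series
$\sum\hbar^nf_n$ whose holomorphic coefficients grow at most like $C^nn!$,
multiplied by the Leibniz formula. These rings glue to an algebroid $\stkw_X$
over the field $k$ of WKB operators on a point (see \cite{PS}, which follows
\cite{Ka}, and also \cite{Ko}). Polesello \cite{P} considered the algebroids
which carry a filtration, a trivialization of the associated graded and an
anti-involution, and which are locally equivalent to $\stkw_X$ together with
these data. He proved that they are classified by $H^2(X;k^*)$, for a subgroup
$k^*$ of $k^\times$.

The hypothesis of local equivalence prescribes the product in advance. The
formal theory does not need it, since all formal star-products on $X$ are
locally isomorphic. That argument gives no control of growth: already
$1+\hbar\partial_x^2$ preserves WKB symbols while its inverse does not. One is
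thus led to ask for \emph{all} the quantizations of $X$ by symbols of a given
growth.

In this paper we answer this question for every Gevrey index $s\geq0$. Let
$\shs^s$ be the sheaf of series $\sum_{n\geq0}\hbar^nf_n$ with
$|f_n|\leq C^{n+1}n!^s$ locally. Let $\star=\sum\hbar^n\mu_n$ be any associative
unital $\C[\hbar]$-bilinear product on $\shs^s$ deforming that of functions. The
$\mu_n$ are not assumed to be differential, or even continuous. We prove the
following.
\begin{itemize}
\item[(a)] Each $\mu_n$ is a bidifferential operator of order at most $sn$ in
each argument, with estimates of WKB type (Theorem~\ref{th:regular}). In
particular, the Poisson bracket of $\star$ vanishes if $s<1$.
\item[(b)] If $s\geq1$ and the bracket is symplectic, then $\star$ is locally
isomorphic to the Leibniz product on $\shs^s$ (Theorem~\ref{th:darboux}).
\item[(c)] For $s\geq1$, the algebroids on $X$ which are locally given by such
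products on $\shs^s[\tau]$ are classified by $H^2(X;k_s^\times)$
(Theorem~\ref{th:classification}).
\end{itemize}
For $s=1$, this removes from the theorem of \cite{P} the local model as well as
the three additional structures. The group $H^2(X;k^*)$ appears as a direct
summand.

For the formal classification we refer to \cite{De,BGNT,KS}. On contact
manifolds, D'Agnolo and Polesello \cite{DP} removed the additional structures,
while keeping the local model. Star-products with $\mu_n$ of order at most $n$
were called natural in \cite{GR}. For Berezin--Toeplitz products, Charles
\cite{Ch} deduces from naturality and factorial estimates that analytic symbols
form an algebra; for $s=1$, statement (a) is a general converse to this
implication. It is the main step of the paper. Its proof borrows the sliding
paraboloids of \cite{Ca,Sa} and the scaling method of \cite{Si}. The truncation
of symbols, the Gaussian integrals and the formal norms are adapted from
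\cite{BK,Sj}.

We first define Gevrey products and state (a). We then prove a lower bound for
the composition of two symbols which may have zeros, and use it to prove (a).
The last two sections contain the local normal form and the classification.

\section{Gevrey products}

Let $s\geq0$ be a real number. On a complex manifold of dimension $d$, denote by
$\shs=\shs^s\subset\sho[[\hbar]]$ the sheaf of series $f=\sum\hbar^nf_n$ such
that, for each compact set $K$, there is $C>0$ with
$$\sup_K|f_n|\leq C^{n+1}n!^s\qquad\text{for all }n\geq0.$$
Denote by $k_s(0)$ the ring of such series with constant coefficients, and set
$k_s=k_s(0)[\tau]$. Thus $k_1=k$.

Vectors have the Euclidean norm, $x\cdot\xi=\sum x_i\xi_i$, and $|\alpha|$ is the
length of a multi-index $\alpha$. The constants $C$ may change from line to line.

\begin{definition}
A Gevrey product of index $s$ is a $\C[\hbar]$-bilinear morphism of sheaves
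$\star\colon\shs\times\shs\to\shs$ which is associative, has unit $1$, and
satisfies $f\star g\equiv fg$ modulo $\hbar$.
\end{definition}

For $f,g\in\sho$ write $f\star g=\sum\hbar^n\mu_n(f,g)$. Since
$\shs\cap\hbar^n\sho[[\hbar]]=\hbar^n\shs$, the product of two arbitrary sections
is $\sum\hbar^{n+i+j}\mu_n(f_i,g_j)$. The bracket of $\star$ is
$\{f,g\}=\mu_1(f,g)-\mu_1(g,f)$. We write $L_g$ and $R_g$ for left and right
multiplication by $g$.

\begin{example}\label{ex:leibniz}
Let $s\geq1$, and let $z=(x;u)$ be symplectic coordinates. By Cauchy's
inequalities, the Leibniz formula
$$f\circ g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,
\partial_u^\alpha f\,\partial_x^\alpha g$$
defines a Gevrey product. Its bracket is the symplectic one, which we normalize
by $\{u_i,x_j\}=\delta_{ij}$. We set $\shw_s=(\shs[\tau],\circ)$. Then $\shw_1$
is the ring of WKB operators.
\end{example}

\begin{definition}
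Let $x$ be coordinates centered at a point. A formal operator
$P=\sum p_{m,\beta,\gamma}\hbar^mx^\beta\partial^\gamma$ is admissible if it only
has terms with $|\gamma|\leq sm$ and if, for some $C>0$,
$$|p_{m,\beta,\gamma}|\leq C^{1+m+|\beta|}\,\Gamma(sm-|\gamma|+1).$$
\end{definition}

For $s=1$, these are the germs at $(0;0)\in T^*\C^d$ of WKB operators of order at
most $0$. The next theorem is proved in Section~\ref{se:estimates}.

\begin{theorem}\label{th:regular}
Let $\star$ be a Gevrey product of index $s\geq0$, with any bracket.
\begin{itemize}
\item[(i)] Each $\mu_n$ is a bidifferential operator of order at most $sn$ in each
argument.
\item[(ii)] For any germ $g$ of $\shs$ at a point, and in any coordinates
centered there, $L_g$ and $R_g$ are admissible.
\end{itemize}
\end{theorem}

Associativity is essential here: the law
$fg+\hbar\,\partial^mf\,\partial^mg$ preserves $\shs$ for every $m$. Without
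associativity one gets the following weaker statement.

\begin{lemma}\label{le:apriori}
Let $V$ be open and $K\subset V$ compact. There is $C>0$ such that
$$\sup_K|\mu_n(f,g)|\leq C^{n}n!^s\sup_V|f|\sup_V|g|$$
for all $n$ and all bounded holomorphic functions $f,g$ on $V$.
\end{lemma}

\begin{proof}
Let $E$ be the Banach space of these functions. Fix $g\in E$ and set
$T_n=\mu_n(\cdot,g)|_K\colon E\to C^0(K)$. Suppose that some $T_m$ is unbounded,
with $m$ minimal. Choose successively $f_0,f_1,\dots$ in the unit ball of $E$ so
that
$$\|T_mf_j\|\geq(j+m)!^{s+1}+\sum_{i<m}\|T_i\|+\sum_{i<j}\|T_{m+j-i}f_i\|.$$
Then $f=\sum\hbar^jf_j$ belongs to $\shs(V)$, while the coefficient of
$\hbar^{j+m}$ in $f\star g$ has norm at least $(j+m)!^{s+1}$ on $K$. This is
impossible. Hence each $\mu_n$ is separately continuous, and therefore
continuous.

The closed sets $\{(f,g):\ \sup_K|\mu_n(f,g)|\leq l^{n+1}n!^s\text{ for all }n\}$,
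$l=1,2,\dots$, cover $E\times E$. By Baire's theorem one of them has an interior
point. The estimate follows by bilinearity, the case $n=0$ being clear.
\end{proof}

In local coordinates, set $e_\xi(x)=e^{x\cdot\xi}$ and consider the holomorphic
functions
$$c_n(x,\xi,\eta)=e^{-x\cdot(\xi+\eta)}\mu_n(e_\xi,e_\eta)(x).$$
One has $c_0=1$, and $c_n(x,0,0)=0$ for $n>0$. Cover a compact set $K$ by small
balls and apply Lemma~\ref{le:apriori}. For each $\delta>0$ we get $C_\delta>0$
such that
\begin{equation}\label{eq:apriori}
|c_n(x,\xi,\eta)|\leq C_\delta^n\,n!^s\,e^{\delta|(\xi,\eta)|}\qquad(x\in K).
\end{equation}
By the same lemma, $\mu_n$ may be applied termwise to Taylor series at $x$. This
gives
\begin{equation}\label{eq:symbol}
\mu_n(fe_\xi,ge_\eta)(x)=e^{x\cdot(\xi+\eta)}\sum_{\alpha,\beta}
\frac{\partial_\xi^\alpha\partial_\eta^\beta c_n(x,\xi,\eta)}{\alpha!\,\beta!}\,
\partial^\alpha f(x)\,\partial^\beta g(x).
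\end{equation}

\section{Composition of symbols}

In terms of the $c_n$, associativity is an equality between two Leibniz products.
In this section we compare the size of a Leibniz product with that of the
pointwise product. All constants depend only on $d$.

Let $F=\sum F_\alpha\theta^\alpha$ be entire on $\C^d$, and let
$G=\sum G_\alpha y^\alpha$ be holomorphic near $0$. Set
$$\langle F,G\rangle=\sum_\alpha\alpha!\,F_\alpha G_\alpha.$$
Write $F^\sharp(\rho)$ for the maximum of $|F|$ on the ball of radius $\rho$, and
similarly $G^\sharp(\sigma)$. We only use radii $\sigma$ such that $G$ is
holomorphic near the closed ball.

\begin{lemma}\label{le:pairing}
\begin{itemize}
\item[(i)] If $|F(\theta)|\leq Ae^{|\theta|/2}$, then
$|\langle F,G\rangle|\leq2^dA\,G^\sharp(1)$.
\item[(ii)] Let $H>0$. Assume that each $\nu\geq H$ can be written
$\nu=\rho\sigma$ with $F^\sharp(\rho)G^\sharp(\sigma)\leq e^{\nu/2}$. Then,
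whenever $\rho_0\sigma_0=H$,
$$\Big|\langle F,G\rangle-\Big(\frac H\pi\Big)^d\int_{|y|<1}
F(\rho_0\bar y)G(\sigma_0y)e^{-H|y|^2}dy\Big|\leq4^de^{-H/4}.$$
\end{itemize}
In both cases the series $\langle F,G\rangle$ converges absolutely.
\end{lemma}

\begin{proof}
Monomials are orthogonal on the unit sphere. Hence, for $\rho\sigma=\nu$, the
mean of $F(\rho\bar y)G(\sigma y)$ on $|y|=1$ is
$$M(\nu)=\sum_\alpha\frac{\alpha!\,(d-1)!}{(|\alpha|+d-1)!}\,
F_\alpha G_\alpha\,\nu^{|\alpha|}.$$
By Cauchy--Schwarz, the sum of the absolute values of the terms is at most
$F^\sharp(\rho)G^\sharp(\sigma)$. Under either hypothesis we may thus integrate
termwise:
$$\langle F,G\rangle=\int_0^\infty M(\nu)\frac{\nu^{d-1}e^{-\nu}}{(d-1)!}\,d\nu.$$
For (i), take $\sigma=1$. The Gaussian integral in (ii) is the part $\nu<H$ of
this integral. On the other part, $|M(\nu)|e^{-\nu}\leq e^{-H/4}e^{-\nu/4}$.
\end{proof}

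Let $B_r$ be the closed ball of radius $r$ centered at $0\in\C^{2d}$. For $a,b$
holomorphic near $B_4$ and $(x,\xi)\in B_2$, set
$$a\#_Hb\,(x,\xi)=\Big(\frac H\pi\Big)^d\int_{|y|<1}
a(x,\xi+\bar y)\,b(x+y,\xi)\,e^{-H|y|^2}dy.$$
Clearly $|a\#_Hb|\leq\sup|a|\sup|b|$. We need an inequality in the other
direction.

\begin{proposition}\label{pr:lower}
There are $\epsilon_0,C>0$ with the following property. Let
$0<\epsilon\leq\epsilon_0$ and $1\leq\beta\leq\epsilon^5H$. Assume that
$|a|,|b|\leq e^\beta$ on $B_4$, and that $|a(p)|,|b(p')|\geq e^{-\beta}$ for some
$p,p'\in B_\epsilon$. Then
$$\sup_{B_2}|a\#_Hb|\geq e^{-C\epsilon\beta}\,|a(p)\,b(p')|.$$
\end{proposition}

\begin{proof}
(a) We first show that, at most points, $|a|$ is bounded by an exponential times
a Gaussian. The function $v=\beta-\log|a|$ is superharmonic and continuous with
values in $[0,\infty]$, and $v(p)\leq2\beta$. The mean value inequality on the
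ball of center $p$ and radius $1+2\epsilon$ gives
\begin{equation}\label{eq:mean}
\int_{B_{1+\epsilon}}v\leq(1+C\epsilon)\vol(B_1)\,v(p).
\end{equation}
So the compact set $Y=\{y\in B_1:\ v(y)\leq2\beta/\epsilon\}$ has volume at least
$(1-C\epsilon)\vol(B_1)$.

Set $t=2\beta/\epsilon^3$, so that $t/H\leq2\epsilon^2$. Let $\Sigma_a$ be the
compact set of points $z$ which minimize $v+t|\cdot-y|^2$ on $B_4$ for some
$y\in Y$. For such $z$ and $y$ one has $t|z-y|^2\leq v(y)$, hence
$|z-y|\leq\epsilon$. Moreover $a(z)\neq0$, so $v$ is harmonic near $z$, and
$$y=z+\nabla v(z)/2t,\qquad|\nabla v(z)|\leq2t\epsilon.$$
On $\Sigma_a$, the differential of $\id+\nabla v/2t$ is symmetric and
non-negative, and has the same trace as the identity. Its determinant is therefore
at most $1$. By the area formula, $\vol(\Sigma_a)\geq\vol(Y)$.

For $z\in\Sigma_a$, minimality means that
\begin{equation}\label{eq:touch}
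v\geq\Pi_z:=v(z)+\nabla v(z)\cdot(\cdot-z)-t|\cdot-z|^2\qquad\text{on }B_4,
\end{equation}
where the dot product is the real one. We claim that $\nabla v$ is $Ct$-Lipschitz
on $\Sigma_a$. Let $z,z'\in\Sigma_a$ and $r=|z-z'|$. If $r\geq\epsilon$, use the
bound on $\nabla v$. If $r<\epsilon$, note that $l=\Pi_{z'}-\Pi_z$ is affine with
$l(z')\geq0$. The mean of $l_+=\max(l,0)$ on the ball of center $z$ and radius
$2r$ is thus at least $r|\nabla l|/C$. Averaging $v\geq\Pi_z+l_+$ on this ball,
we get
$$v(z)\geq v(z)-4tr^2+r|\nabla l|/C.$$
As $\nabla l=\nabla v(z')-\nabla v(z)+2t(z'-z)$, the claim follows.

\smallskip
(b) Define $\Sigma_b$ in the same way from $v'=\beta-\log|b|$. Consider the maps
$$\phi_a(z)=z+\frac1H\Big(\frac{\partial_\xi a}{a}(z),0\Big),\qquad
\phi_b(w)=w+\frac1H\Big(0,\frac{\partial_xb}{b}(w)\Big)$$
on $\Sigma_a$ and $\Sigma_b$. By (a), they differ from the identity by
$C\epsilon$-Lipschitz maps which are bounded by $C\epsilon$. So they are injective
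and change volumes by a factor $1+O(\epsilon)$, and their images lie in
$B_{1+C\epsilon}$. The intersection of the two images has then volume at least
$(1-C\epsilon)\vol(B_1)$. Average $v\circ\phi_a^{-1}+v'\circ\phi_b^{-1}$ on this
intersection, using \eqref{eq:mean} and $v,v'\geq0$. We find $z\in\Sigma_a$ and
$w\in\Sigma_b$ with
$$\phi_a(z)=\phi_b(w),\qquad|a(z)b(w)|\geq e^{-C\epsilon\beta}|a(p)b(p')|.$$
Set $y_0=H^{-1}(\partial_\xi a/a)(z)$ and $\theta_0=H^{-1}(\partial_xb/b)(w)$. The
first relation says that there is $(x,\xi)\in B_{1+C\epsilon}$ with
$$z=(x,\xi+\theta_0),\qquad w=(x+y_0,\xi).$$
Note that $|y_0|,|\theta_0|\leq2t\epsilon/H$, so that
$H|\theta_0\cdot y_0|\leq16\epsilon\beta$.

\smallskip
(c) We estimate $a\#_Hb$ at this point $(x,\xi)$. Set
\begin{gather*}
\Psi(\theta,y)=a(x,\xi+\theta)\,b(x+y,\xi)\,e^{-H\theta\cdot y},\\
I(\lambda)=\Big(\frac H\pi\Big)^d\int_{|y|<1}
\Psi(\lambda\theta_0+\bar y,\lambda y_0+y)\,dy\qquad(0\leq\lambda\leq1).
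\end{gather*}
Then $I(0)=a\#_Hb\,(x,\xi)$. On the integrand, $\partial_\lambda$ acts as
$\theta_0\cdot\partial_{\bar y}+y_0\cdot\partial_y$. Hence $I'(\lambda)$ is an
integral on $|y|=1$, where the integrand is at most $e^{2\beta-H/2}$. For
$\epsilon_0$ small, this gives
\begin{equation}\label{eq:stokes}
|I(1)-I(0)|\leq CH^de^{2\beta-H/2}\leq\epsilon\,e^{-3\beta}.
\end{equation}
Now write
$$a(z+(0,\theta))=a(z)e^{Hy_0\cdot\theta}a_1(\theta),\qquad
b(w+(y,0))=b(w)e^{H\theta_0\cdot y}b_1(y).$$
Then $I(1)=a(z)b(w)e^{-H\theta_0\cdot y_0}J$, where
$$J=\Big(\frac H\pi\Big)^d\int_{|y|<1}a_1(\bar y)b_1(y)e^{-H|y|^2}dy.$$
We have $a_1(0)=1$, and $|a_1(\theta)|\leq e^{t|\theta|^2}$ for $|\theta|\leq1$ by
\eqref{eq:touch}. Using Schwarz's lemma when $|\theta|\leq t^{-1/2}$, we deduce
$|a_1(\theta)-1|\leq C\sqrt t\,|\theta|e^{t|\theta|^2}$. The same holds for $b_1$.
Therefore
$$|J-1|\leq C\sqrt{t/H}+C/H\leq C\epsilon.$$
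It follows that $|I(1)|\geq e^{-C\epsilon\beta}|a(p)b(p')|\geq e^{-3\beta}$, and we
conclude by \eqref{eq:stokes}.
\end{proof}

\section{Estimates for Gevrey products}\label{se:estimates}

We now prove Theorem~\ref{th:regular}. Admissibility is invariant under
dilations. So we may assume that $\star$, and the given germ $g$, are defined near
$K=\{|x|\leq4\}$.

Let $0<\delta\leq1/100$, and let $C_\delta$ be as in \eqref{eq:apriori}. For an
integer $N$ and a \emph{complex number} $\hbar$ with
$$N\geq1/\delta,\qquad|\hbar|\leq(10\,C_\delta N^s)^{-1},$$
consider the truncated symbol $c=\sum_{n\leq N}\hbar^nc_n$. Its $n$-th term is at
most $10^{-n}e^{\delta|(\xi,\eta)|}$, so that
\begin{equation}\label{eq:c}
|c(x,\xi,\eta)|\leq2e^{\delta|(\xi,\eta)|},\qquad c(x,0,0)=1\qquad(|x|\leq4).
\end{equation}
For $|x|\leq3$, set
\begin{align*}
c_L(x,\xi,\eta,\zeta)&=\langle c(x,\xi+\eta+\cdot,\zeta),\,c(x+\cdot,\xi,\eta)\rangle,\\
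c_R(x,\xi,\eta,\zeta)&=\langle c(x,\xi,\eta+\zeta+\cdot),\,c(x+\cdot,\eta,\zeta)\rangle.
\end{align*}
By \eqref{eq:symbol} and the equality
$(e_\xi\star e_\eta)\star e_\zeta=e_\xi\star(e_\eta\star e_\zeta)$, these
polynomials in $\hbar$ agree up to degree $N$. Bounding the other terms by
Lemma~\ref{le:pairing}(i), we get
\begin{equation}\label{eq:assoc}
|c_L-c_R|\leq2^d\exp\big(-N+2\delta(|\xi|+|\eta|+|\zeta|)\big).
\end{equation}

We will improve \eqref{eq:c} in two steps. The first one rests on a Liouville
property.

\begin{lemma}\label{le:liouville}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\C^d\times\C^d$. Assume
that $\varphi\leq C(1+|\cdot|^{3/2})$ and that
$$\varphi(\xi,\eta)+\varphi(\xi+\eta,\zeta)=\varphi(\xi,\eta+\zeta)+\varphi(\eta,\zeta).$$
Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Let $\Delta_1$ be the Laplacian in the first variable, and consider the positive
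measure $m(p,q)=(\Delta_1\varphi)(p,q-p)$. Taking the Laplacian in $\xi$ of the
identity gives $m(p,q)+m(q,r)=m(p,r)$ as distributions on $\C^{3d}$. For
non-negative test functions $\chi_i$ of integral $1$ on $\C^d$, this reads
$$m(\chi_1\otimes\chi_2)+m(\chi_2\otimes\chi_3)=m(\chi_1\otimes\chi_3).$$
Taking the three functions equal shows that $m(\chi_1\otimes\chi_1)=0$. Taking
then $\chi_3=\chi_1$, positivity gives $m=0$. The same argument applies to the
second variable, so $\varphi$ is harmonic. By the upper bound it is affine, and
the identity forces its linear part to vanish.
\end{proof}

\begin{proposition}\label{pr:first}
If $\delta$ is small enough, then for all $N$ and $\hbar$ as above
$$\log|c(x,\xi,\eta)|\leq1+N^{-1/2}|(\xi,\eta)|^{3/2}\qquad(|x|\leq2).$$
\end{proposition}

\begin{proof}
Set $\Lambda=\sqrt\delta$ and
$$\ell(x,R)=(|x|-2)_++\sqrt{R/N},\qquad W(x,R)=1+\Lambda R\,\ell(x,R).$$
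It suffices to show that $\log|c|<W(x,|(\xi,\eta)|)$ for $|x|\leq4$. Suppose that
this fails for a sequence of values $\delta\to0$, with some $N$ and $\hbar$. All
limits below are taken along this sequence.

\smallskip
(a) We first rescale at a point of contact. Fix $\delta$ and $N$. By \eqref{eq:c},
one has $\ell<\Lambda$ wherever $\log|c|\geq W$. The points $(\hbar,x,\xi,\eta)$
where this happens thus form a compact set, which does not meet $\hbar=0$. Choose
one, $(\hbar,x_*,\xi_*,\eta_*)$, with $|\hbar|$ minimal. For this value of $\hbar$
we have $\log|c|\leq W$ everywhere, with equality at $(x_*,\xi_*,\eta_*)$.

Set $R_*=|(\xi_*,\eta_*)|$ and $\beta=W(x_*,R_*)\geq1$. Define $R>R_*$ and
$\varepsilon$ by
$$\Lambda R\,\ell(x_*,R)=\beta,\qquad\varepsilon=\ell(x_*,R).$$
Then $(R/N)^{3/2}\leq(R_*/N)^{3/2}+1/(\Lambda N)\leq\Lambda^3+\Lambda$. Hence
$$R/N\to0,\qquad\varepsilon\to0,\qquad\beta/(\varepsilon R)=\Lambda\to0.$$
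For $|x|\leq1/\varepsilon$, set
$\tilde c(x,\xi,\eta)=c(x_*+\varepsilon x,R\xi,R\eta)$, and rescale $c_L$ and $c_R$
in the same way. With $r=|(\xi,\eta)|$, the bound $\log|c|\leq W$ and \eqref{eq:c}
give
\begin{equation}\label{eq:rescaled}
\log|\tilde c|\leq1+\beta r\big(1+|x|+\min(\sqrt r,1/\varepsilon)\big).
\end{equation}

The plurisubharmonic functions $\beta^{-1}\log|\tilde c|$ are locally uniformly
bounded above on $\C^{3d}$, and they vanish at $0$. We apply the compactness
theorem and Hartogs' lemma for subharmonic functions \cite[Theorem 4.1.9]{Ho}.
After passing to a subsequence, these functions converge in $L^1_{\rm loc}$ and
almost everywhere to a plurisubharmonic function $\Phi$, and
\begin{equation}\label{eq:hartogs}
\limsup\,\sup_Q\beta^{-1}\log|\tilde c|\leq\sup_Q\Phi
\qquad\text{for every compact set }Q.
\end{equation}
We may also assume that $\beta$ has a limit in $[1,\infty]$.

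Set $\varphi=\Phi(0,\cdot,\cdot)$. By \eqref{eq:rescaled},
$\varphi\leq1+r+r^{3/2}$. By \eqref{eq:hartogs} and the equality at the point of
contact, the supremum of $\varphi$ on the closed unit ball is at least $1$. On the
other hand, $\varphi(0,0)\leq0$. If $\beta\to\infty$, this follows from
\eqref{eq:rescaled}. If $\beta$ is bounded, it holds because a subsequence of
$\tilde c$ converges locally uniformly to a function equal to $1$ at $0$. Thus
$\varphi$ is not constant.

\smallskip
(b) We will contradict Lemma~\ref{le:liouville} by proving
\begin{equation}\label{eq:cocycle}
\Phi(x,\xi,\eta)+\Phi(x,\xi+\eta,\zeta)=\Phi(x,\xi,\eta+\zeta)+\Phi(x,\eta,\zeta).
\end{equation}
Let $P=(x,\xi,\eta,\zeta)$ stay in a fixed compact set, on which the constants may
depend, and fix $0<r_0<1$. We have $\tilde c_L(P)=\langle F,G\rangle$, where
$$F(\theta)=\tilde c(x,\xi+\eta+\theta/R,\zeta),\qquad
G(y)=\tilde c(x+y/\varepsilon,\xi,\eta).$$
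Given $\nu>0$, put $m=\nu/(\varepsilon R)$. Choose
$(\rho,\sigma)=(R\sqrt m,\varepsilon\sqrt m)$ if $\varepsilon\sqrt m\leq1/2$, and
$(\rho,\sigma)=(2\nu,1/2)$ otherwise. Apply \eqref{eq:rescaled}, bounding the
minimum by $\sqrt r$ in the first case and by $1/\varepsilon$ in the second case
for $F$. We get
$$\log\big(F^\sharp(\rho)G^\sharp(\sigma)\big)\leq C\beta(1+m)=C(\beta+\Lambda\nu).$$
Set $H=r_0^2\varepsilon R=r_0^2\beta/\Lambda$. For small $\Lambda$, the last bound
is at most $\nu/2$ for all $\nu\geq H$. By Lemma~\ref{le:pairing}(ii),
$\tilde c_L(P)$ differs by at most $4^de^{-H/4}$ from
\begin{equation}\label{eq:local}
\Big(\frac H\pi\Big)^d\int_{|y|<1}\tilde c(x,\xi+\eta+r_0\bar y,\zeta)\,
\tilde c(x+r_0y,\xi,\eta)\,e^{-H|y|^2}dy.
\end{equation}
The analogous statement holds for $\tilde c_R$. Since $H/\beta\to\infty$,
$N/\beta\to\infty$ and $R/N\to0$, these errors and the one in \eqref{eq:assoc} are
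$o(e^{-A\beta})$ for every fixed $A$.

Now fix $P$ such that $\beta^{-1}\log|\tilde c|$ converges to a finite value of
$\Phi$ at the four points occurring in \eqref{eq:cocycle}. Almost every $P$ has this
property. Set
\begin{align*}
a(x',\xi')&=\tilde c(x+r_0x',\xi+\eta+r_0\xi',\zeta),\\
b(x',\xi')&=\tilde c(x+r_0x',\xi+r_0\xi',\eta).
\end{align*}
The integral \eqref{eq:local} at $P+r_0(x',\xi',0,0)$ is $a\#_Hb\,(x',\xi')$.
Proposition~\ref{pr:lower} eventually applies with $p=p'=0$, with $C\beta$ in place
of $\beta$, and with any fixed $\epsilon\leq\epsilon_0$. This bounds
$|\tilde c_L|$ from below at some point within distance $2r_0$ of $P$. At the same
point we bound $|\tilde c_R|$ from above, by its Gaussian integral and
\eqref{eq:hartogs}. Passing to the limit, and then letting $\epsilon\to0$, we obtain
$$\Phi(x,\xi,\eta)+\Phi(x,\xi+\eta,\zeta)\leq\sup_{Q_1}\Phi+\sup_{Q_2}\Phi,$$
where $Q_1$ and $Q_2$ are the closed balls of radius $3r_0$ centered at
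$(x,\xi,\eta+\zeta)$ and $(x,\eta,\zeta)$.

Let $r_0\to0$. Upper semicontinuity gives one inequality in \eqref{eq:cocycle}.
Exchanging the roles of $c_L$ and $c_R$ gives the other. So \eqref{eq:cocycle} holds
almost everywhere. Both sides being plurisubharmonic, it holds everywhere, and in
particular for $x=0$.
\end{proof}

The second step gives a bound which is uniform for $|\zeta|\leq N/4$.

\begin{proposition}\label{pr:second}
If $\delta$ is small enough, there is $C>0$ such that, for all $N$ and $\hbar$ as
above and all $\xi$,
$$|c(x,\xi,\zeta)|\leq Ce^{|\xi|/2}\qquad(|x|\leq1/4,\ |\zeta|\leq N/4).$$
\end{proposition}

\begin{proof}
Write $z=(x,\zeta/N)$. Let $T(r,\kappa,A)$ be the statement that
$$\log|c(x,\xi,\zeta)|\leq\kappa|\xi|+A+\frac N{100}(|z|-r)_+^2$$
for $|x|\leq4$ and all $\xi,\zeta$. By \eqref{eq:c} and the inequality
$\delta t\leq25\delta^2+t^2/100$, the statement $T(1,\delta,3\delta N)$ holds.

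We claim that there are $A_*\geq1$ and $0<\vartheta_*\leq1/50$, depending only on
$d$, with the following property. If $1/2\leq r\leq1$, $0\leq\kappa\leq1/2$,
$A\geq A_*$ and $\vartheta:=(A/N)^{1/14}\leq\vartheta_*$, then
\begin{equation}\label{eq:step}
T(r,\kappa,A)\ \Longrightarrow\ T(r-2\vartheta,\kappa+\vartheta,2A/3).
\end{equation}
This suffices. Indeed, the successive values of $\vartheta$ are
$\vartheta_j=(2/3)^{j/14}(3\delta)^{1/14}$. For small $\delta$ we have
$\vartheta_0\leq\vartheta_*$ and $\delta+\sum\vartheta_j\leq1/4$. We may then
iterate until $A<A_*$, and get $T(1/2,1/2,A_*)$.

Let us prove \eqref{eq:step}. The new inequality is clear if
$|\xi|\geq A/\vartheta$. It is also clear if $|z|\geq r-\vartheta$, because
$N\vartheta^2/100\geq A$. So fix $\xi$ and $z_0=(x_0,\zeta_0/N)$ with
$$|\xi|\leq A/\vartheta,\qquad|z_0|\leq r-\vartheta,\qquad
|c(x_0,\xi,\zeta_0)|\geq1.$$
For $w=(x',\zeta')$, put $x=x_0+\vartheta x'/5$ and
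$\zeta=\zeta_0+N\vartheta\zeta'/5$. Set
\begin{gather*}
a(w)=c(x,\xi,\xi+\zeta),\qquad b(w)=c(x,\xi,\zeta),\\
\beta=2A/\vartheta,\qquad H=N\vartheta^2/25,\qquad\epsilon=\vartheta^2.
\end{gather*}
Then $\beta\leq\epsilon^5H$. The point $p=(0,-5\xi/(N\vartheta))$ lies in
$B_\epsilon$, and $a(p)=b(0)=c(x_0,\xi,\zeta_0)$. By $T(r,\kappa,A)$, we have
$|a|,|b|\leq e^\beta$ on $B_4$. Proposition~\ref{pr:lower} gives
\begin{equation}\label{eq:square}
|c(x_0,\xi,\zeta_0)|^2\leq e^{C\vartheta A}\sup_{B_2}|a\#_Hb|.
\end{equation}

Let $w\in B_2$, and let $\langle F,G\rangle$ be the pairing which defines
$c_R(x,\xi,\xi,\zeta)$. We check the hypothesis of Lemma~\ref{le:pairing}(ii). For
$H\leq\nu\leq N$, take $(\rho,\sigma)=(\sqrt{\nu N},\sqrt{\nu/N})$; then
$T(r,\kappa,A)$ bounds $\log(F^\sharp(\rho)G^\sharp(\sigma))$ by $2\beta+\nu/50$.
For $\nu\geq N$, take $(\rho,\sigma)=(\nu,1)$; then \eqref{eq:c} gives the bound
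$2+6\delta\nu$. Both bounds are at most $\nu/2$. Using also \eqref{eq:assoc}, we get
$$|a\#_Hb\,(w)|\leq|c_R(x,\xi,\xi,\zeta)|+4^d\leq|c_L(x,\xi,\xi,\zeta)|+2^d+4^d.$$

Finally, we estimate $c_L$ by Lemma~\ref{le:pairing}(i). For its first factor we
use $T(r,\kappa,A)$, and for the second one Proposition~\ref{pr:first}. Since
$N^{-1/2}|\xi|^{3/2}\leq\vartheta A$, this gives
$$|c_L(x,\xi,\xi,\zeta)|\leq2^d\exp\big(2\kappa|\xi|+A+1+2\vartheta A\big).$$
Inserting these bounds in \eqref{eq:square}, we obtain
$$\log|c(x_0,\xi,\zeta_0)|\leq\kappa|\xi|+A/2+C\vartheta A+C,$$
with $C$ depending only on $d$. This is at most $\kappa|\xi|+2A/3$ if $\vartheta_*$
is small and $A_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Fix $\delta$ as in Proposition~\ref{pr:second}. Cauchy's inequalities in $\hbar$
give
$$|c_n(x,\xi,\zeta)|\leq C^{n+1}N^{sn}e^{|\xi|/2}\qquad(|x|\leq1/4,\ |\zeta|\leq N/4)$$
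for all $N\geq\max(n,1/\delta)$. Letting $N\to\infty$, we see that $c_n$ is a
polynomial of degree at most $sn$ in $\zeta$. The opposite product gives the same
for $\xi$. By \eqref{eq:symbol}, this proves (i).

Again by \eqref{eq:symbol}, $L_g=\sum\hbar^mp_m(x,\partial)$, where
$$p_m(x,\zeta)=\sum_{n+j=m}\langle c_n(x,\cdot,\zeta),g_j(x+\cdot)\rangle.$$
For $N\geq\max(m,1/\delta)$, Lemma~\ref{le:pairing}(i) gives
$|p_m|\leq C^{m+1}N^{sm}$ on the same domain. The coefficient of
$x^\beta\zeta^\gamma$ in $p_m$ is therefore zero if $|\gamma|>sm$, and at most
$C^{1+m+|\beta|}N^{sm-|\gamma|}$ otherwise. Take $N=m+\lceil1/\delta\rceil$, and use
$N^\kappa\leq e^N\Gamma(\kappa+1)$ for $\kappa\geq0$. This shows that $L_g$ is
admissible. For $R_g$, use the opposite product.
\end{proof}

\section{Local structure of Gevrey products}

In this section $s\geq1$. Fix coordinates $x$ centered at a point. Give the monomial
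$\hbar^nx^\alpha$ the weight $2sn+|\alpha|$, and call weight of a series the least
weight of its terms. For $f=\sum f_{n,\alpha}\hbar^nx^\alpha\in\C[[\hbar,x]]$ and
$0<r<1$, set
$$\|f\|_r=\sum_{n,\alpha}|f_{n,\alpha}|\,
\frac{\alpha!\;r^{2sn+|\alpha|}}{\Gamma(sn+|\alpha|+1)}.$$
By Stirling's formula and Cauchy's inequalities, the stalk $\shs_0$ consists of the
series with $\|f\|_r<\infty$ for some $r$. The operator $\partial_j$ multiplies the
norm of $\hbar^nx^\alpha$ by at most $(sn+|\alpha|)/r$. It follows that
\begin{equation}\label{eq:loss}
\|\partial_jf\|_{r'}\leq\|f\|_r/(r-r')\qquad(r'<r).
\end{equation}

\begin{lemma}\label{le:norm}
If $P$ is admissible, then $P-p_{0,0,0}$ raises the weight by at least $1$, and its
operator norm for $\|\cdot\|_r$ is $O(r)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\kappa=sm-|\gamma|\geq0$ and $\nu=sn+|\alpha|$. The operator
$\hbar^mx^\beta\partial^\gamma$ raises the weight by
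$w=2sm+|\beta|-|\gamma|\geq m+|\beta|$. For $\alpha\geq\gamma$, it multiplies the
norm of $\hbar^nx^\alpha$ by
$$r^w\,\frac{(\alpha-\gamma+\beta)!}{(\alpha-\gamma)!}\,
\frac{\Gamma(\nu+1)}{\Gamma(\nu+|\beta|+\kappa+1)}
\leq\frac{r^w\,\Gamma(\nu+|\beta|+1)}{\Gamma(\nu+|\beta|+\kappa+1)}
\leq\frac{r^{m+|\beta|}}{\Gamma(\kappa+1)}.$$
It remains to sum over the terms with $(m,\beta)\neq0$.
\end{proof}

In particular, a germ $g\in\shs_0$ with $g_0(0)\neq0$ is invertible for any Gevrey
product, since $L_g$ and $R_g$ are inverted by Neumann series.

\begin{lemma}\label{le:derivation}
Let $\star$ be a Gevrey product and $g\in\shs_0$. The derivation
$D_g=\hbar^{-1}(L_g-R_g)$ can be written $\sum_jP_j\partial_j$, with $P_j$
admissible.
\end{lemma}

\begin{proof}
Write $D_g=\sum\hbar^mD^{(m)}$ and $L_{x_i}=x_i+\sum_{j\geq1}\hbar^jQ_{ij}$. Since
$[D_g,L_{x_i}]=L_{D_gx_i}$, Theorem~\ref{th:regular} shows that
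$$[D^{(m)},x_i]+\sum_{j=1}^m[D^{(m-j)},Q_{ij}]$$
has order at most $sm$, and that $Q_{ij}$ has order at most $sj$. By induction,
$D^{(m)}$ has order at most $sm+1$. As $D_g1=0$, the terms
$\hbar^mx^\beta\partial^\gamma$ of $D_g$ all have
$\kappa:=sm-(|\gamma|-1)\in[0,sm]$. Since $L_g-R_g$ is admissible, their coefficients
are at most $C^{2+m+|\beta|}\Gamma(\kappa+s)$. We conclude by
$\Gamma(\kappa+s)\leq C^{\kappa+1}\Gamma(\kappa+1)$.
\end{proof}

\begin{lemma}\label{le:poincare}
Let $l\leq d$, and let
$$\nabla_i=\partial_i+\sum_{j=1}^dP_{ij}\partial_j+P_i\qquad(1\leq i\leq l)$$
be commuting operators, where $P_{ij}$ and $P_i$ are admissible and $P_{ij}$ has no
constant term. Let $w_i\in\shs_0$ satisfy $\nabla_iw_j=\nabla_jw_i$. Then there is
$g\in\shs_0$, vanishing at $x=0$, with $\nabla_ig=w_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider forms in $\dd x_1,\dots,\dd x_l$ with coefficients in $\C[[\hbar,x]]$. Let
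$\dd$ be the differential in $x_1,\dots,x_l$, and write
$\nabla=\sum\dd x_i\wedge\nabla_i=\dd+E$. Let $\iota$ be contraction with
$\sum_{i\leq l}x_i\partial_i$. On forms of positive degree, set
$$J(\hbar^nx^\alpha\dd x_I)=
\frac{\iota(\hbar^nx^\alpha\dd x_I)}{\alpha_1+\dots+\alpha_l+|I|}.$$
Then $\dd J+J\dd=\id$ in positive degree, and $J^2=0$.

Norm a $1$-form by the sum of the norms of its coefficients. Then $J$ multiplies the
norm of $\hbar^nx^\alpha\dd x_i$ by at most $r/(sn+|\alpha|+1)$. So $J$ has norm at
most $r$, and $\partial_jJ$ has norm at most $1$. By Lemma~\ref{le:norm}, $EJ$ has
norm $O(r)$. Hence we can solve $v+EJv=w:=\sum w_i\dd x_i$ with $\|v\|_r<\infty$ for
small $r$. Set $g=Jv$.

The remainder $\varrho=w-\nabla g=J\dd v$ satisfies $J\varrho=0$ and
$\nabla\varrho=0$. Thus $\varrho=J\dd\varrho=-JE\varrho$. As $JE$ raises the weight
of the coefficients by at least $1$, we get $\varrho=0$.
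\end{proof}

From now on, $z=(z_1,\dots,z_d)=(x;u)$ are symplectic coordinates on an open set $V$,
and $\circ$ is the Leibniz product. For this product, left multiplication by $x_i$ and
right multiplication by $u_i$ are the pointwise ones, and
$$D_{u_i}=\partial_{x_i},\qquad D_{x_i}=-\partial_{u_i}.$$
Denote by $\pi_{ij}$ the constants $\{z_i,z_j\}$.

\begin{lemma}\label{le:theta}
Let $\star$ be a Gevrey product on $V$. Let $Z_i\in\shs(V)$ satisfy
\begin{equation}\label{eq:ccr}
Z_i\equiv z_i\mod\hbar,\qquad Z_i\star Z_j-Z_j\star Z_i=\hbar\pi_{ij}.
\end{equation}
There is a unique morphism of sheaves of $\C[\hbar]$-algebras
$\Theta\colon(\shs,\circ)\to(\shs,\star)$ with $\Theta(z_i)=Z_i$. It is an
isomorphism, given by
\begin{equation}\label{eq:theta}
\Theta(f)(q)=\sum_\gamma\frac{\partial^\gamma f(q)}{\gamma!}\,
\big((Z-q)^\gamma\big)(q)\qquad(q\in V).
\end{equation}
Here the monomials in the $Z_i-q_i$ are taken for $\star$, in increasing order of the
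indices.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{le:norm}, $(Z-q)^\gamma$ has weight at least $|\gamma|$ at $q$. Its
value at $q$ thus only involves powers $\hbar^n$ with $2sn\geq|\gamma|$, and it is
holomorphic in $q$. So \eqref{eq:theta} defines a series
$\Theta=\id+\sum_{n\geq1}\hbar^n\Theta_n$ of differential operators, which is
invertible on $\sho[[\hbar]]$.

The binomial formula gives $\Theta(z^\gamma)=Z^\gamma$. The algebra
$(\C[\hbar][z],\circ)$ is presented by the commutation relations in \eqref{eq:ccr}, and
$z^\gamma$ is an ordered monomial for $\circ$. Hence
$\Theta(f\circ g)=\Theta f\star\Theta g$ for polynomials. Both sides are series of
bidifferential operators, so this holds for all $f$ and $g$.

\smallskip
(b) We show that $\Theta(\shs_q)=\shs_q$. After a translation, $q=0$. All our
operators extend to $\C[[\hbar,z]]$, where
$$\Theta\Big(\sum f_{n,\gamma}\hbar^nz^\gamma\Big)=\sum f_{n,\gamma}\hbar^nZ^\gamma.$$
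By Lemma~\ref{le:norm},
$\|\hbar^nZ^\gamma\|_r\leq(Cr)^{|\gamma|}r^{2sn}/\Gamma(sn+1)$ for small $r$. Hence
$\Theta(\shs_0)\subset\shs_0$.

Conversely, let $g\in\shs_0$ and write
$\Theta^{-1}g=f=\sum f_\gamma(\hbar)z^\gamma$. Each operator
$M_i=\Theta z_i\Theta^{-1}$ is $L_{Z_i}$ or $R_{Z_i}$, and each operator
$\tilde\partial_i=\Theta\partial_i\Theta^{-1}$ is some $\pm D_{Z_j}$. Applying $\Theta$
to Taylor's formula
$\partial^\gamma f|_{z=0}=\sum_\lambda(-z)^\lambda\partial^{\gamma+\lambda}f/\lambda!$,
we get
$$f_\gamma(\hbar)=\sum_\lambda
\frac{(-M)^\lambda\,\tilde\partial^{\gamma+\lambda}g}{\lambda!\,\gamma!}.$$
Fix a small $r$. Use Lemmas~\ref{le:norm} and~\ref{le:derivation}, and apply
\eqref{eq:loss} in $|\alpha|$ equal steps from $r$ to $r/2$. This gives
$$\|\tilde\partial^\alpha g\|_{r/2}\leq(C|\alpha|)^{|\alpha|}\|g\|_r
\leq C_1^{|\alpha|+1}\alpha!.$$
Now choose $r'\leq r/2$ so small that each $M_i$ has norm at most $1/(4C_1)$ for
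$\|\cdot\|_{r'}$. Since
$(\gamma+\lambda)!\leq2^{|\gamma|+|\lambda|}\gamma!\,\lambda!$, we obtain
$\|f_\gamma\|_{r'}\leq2^dC_1(2C_1)^{|\gamma|}$. Therefore $f\in\shs_0$.

\smallskip
(c) For uniqueness, let $\varphi$ be a $\C[\hbar]$-algebra endomorphism of
$(\shs_0,\circ)$ fixing the $z_i$. Any germ can be written
$f=f_0(0)+\sum z_i\circ g_i+\hbar g$. Setting $\psi=\varphi-\id$, we have
$\psi(f)=\sum z_i\circ\psi(g_i)+\hbar\psi(g)$. By induction, all values of $\psi$ have
arbitrarily large weight. So $\psi=0$.
\end{proof}

\begin{theorem}\label{th:darboux}
Let $s\geq1$, and let $\star$ be a Gevrey product of index $s$ whose bracket is
symplectic. In any symplectic chart, $(\shs,\star)$ is locally isomorphic to
$(\shs,\circ)$, by a series of differential operators equal to the identity modulo
$\hbar$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:theta}, it is enough to find germs $Z_i$ satisfying \eqref{eq:ccr} at a
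given point. Take $Z_1=z_1$, and suppose that $Z_1,\dots,Z_l$ have been found. The
derivations $\nabla_i=D_{Z_i}$ commute. Modulo $\hbar$, they are the independent constant
vector fields $\{z_i,\cdot\}$. After an affine change of coordinates,
Lemma~\ref{le:derivation} puts them in the form of Lemma~\ref{le:poincare}. The germs
$$w_i=\hbar^{-1}(\pi_{i,l+1}-\nabla_iz_{l+1})$$
belong to $\shs$ and satisfy $\nabla_iw_j=\nabla_jw_i$. Solve $\nabla_ig=w_i$, and set
$Z_{l+1}=z_{l+1}+\hbar g$.
\end{proof}

It remains to describe the automorphisms of the local model. No compatibility with the
filtration is assumed below. For filtered automorphisms of $\shw_1$, compare \cite{PS,P}.

\begin{lemma}\label{le:aut}
There is an exact sequence of sheaves of groups on $V$
$$1\to k_s^\times\to\shw_s^\times\xrightarrow{\ \Ad\ }\shaut_{k_s}(\shw_s)\to1,$$
where $\Ad(P)(Q)=P\circ Q\circ P^{-1}$.
\end{lemma}

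\begin{proof}
A section commuting with the $z_i$ has zero derivatives. So the center of $\shw_s$ is
$k_s$.

Leading coefficients are multiplicative. Hence, by the remark after
Lemma~\ref{le:norm}, a non-zero germ of $\shw_s$ at $q$ is invertible if and only if its
leading coefficient does not vanish at $q$. Let $\varphi$ be a $k_s$-algebra automorphism
and $f$ a section of $\shs$. Let $\lambda\in k_s$ be the series obtained by evaluating
the coefficients of $\varphi(f)$ at $q$. Then $\varphi(f)-\lambda$ is not invertible at
$q$, and so neither is $f-\lambda$. This forces $\lambda\in f_0(q)+\hbar k_s(0)$. As $q$
is arbitrary, $\varphi$ preserves $\shs$ and is the identity modulo $\hbar$.

Write $\varphi(z_i)=z_i+\hbar g_i$. The operators
$$\nabla_i=\hbar^{-1}(L_{\varphi(z_i)}-R_{z_i})=D_{z_i}+L_{g_i}$$
commute, since $[L_{\varphi(z_i)},L_{\varphi(z_j)}]=\hbar\pi_{ij}=-[R_{z_i},R_{z_j}]$. Up
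to order and signs, they have the form of Lemma~\ref{le:poincare}. Solve
$\nabla_ig=-\nabla_i1$ with $g(q)=0$. Then $P=1+g$ is invertible near $q$, and
$\varphi(z_i)\circ P=P\circ z_i$. By uniqueness in Lemma~\ref{le:theta},
$\varphi=\Ad(P)$ near $q$.
\end{proof}

\section{Classification of Gevrey algebroids}

Let $(X,\omega)$ be a complex symplectic manifold of positive dimension. For a sheaf of
algebras $\mathcal A$, let $\mathcal A^+$ be the stack of locally free right
$\mathcal A$-modules of rank one.

\begin{definition}
A Gevrey algebroid of index $s\geq0$ on $X$ is a $k_s$-linear stack which is locally
$k_s$-equivalent to $(\shs^s[\tau],\star)^+$, for some locally defined Gevrey product
$\star$ whose bracket is that of $\omega$. We denote by $\Gev_s(X)$ the set of
$k_s$-equivalence classes of such stacks.
\end{definition}

The canonical algebroid $\stkw_X$ of \cite{PS} is a Gevrey algebroid of index $1$. It is
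described as follows (see \cite{P}). There is a covering by symplectic charts $U_i$, with
rings of WKB operators $\shw_{1,i}$. There are $k$-algebra isomorphisms
$\varphi_{ij}\colon\shw_{1,j}\to\shw_{1,i}$ preserving the order and the principal symbol,
and invertible operators $P_{ijk}$ of order $0$, such that
\begin{equation}\label{eq:glue}
\varphi_{ij}\varphi_{jk}=\Ad(P_{ijk})\varphi_{ik},\qquad
P_{ijk}P_{ikl}=\varphi_{ij}(P_{jkl})P_{ijl}.
\end{equation}
By Lemma~\ref{le:theta} with $s=1$, each $\varphi_{ij}$ is given by formula
\eqref{eq:theta}. This formula does not involve $s$. By the same lemma, $\varphi_{ij}$
extends to an isomorphism $\shw_{s,j}\to\shw_{s,i}$ for every $s\geq1$. The relations
\eqref{eq:glue} persist, since a series of differential operators is determined by its
action on $\sho$. We thus get a Gevrey algebroid $\stkw_X^s$ of index $s$.

\begin{theorem}\label{th:classification}
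\begin{itemize}
\item[(i)] If $0\leq s<1$, then $\Gev_s(X)$ is empty.
\item[(ii)] If $s\geq1$, every Gevrey algebroid of index $s$ is locally equivalent to
$\stkw_X^s$. There is a bijection
$$\Gev_s(X)\simeq H^2(X;k_s^\times)$$
which sends $\stkw_X^s$ to the trivial class.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{th:regular}, $\mu_1$ has order $0$ in each argument. Hence the bracket
of any Gevrey product of index $s<1$ vanishes.

(ii) The first assertion follows from Theorem~\ref{th:darboux}. For the second one we
argue as in \cite{P}, using three standard facts (see \cite[\S\S1--2]{DP}).
\begin{itemize}
\item[$\bullet$] The $k_s$-stacks locally equivalent to a given one $\mathfrak S$ are
classified by $H^1(X;\stkAut_{k_s}(\mathfrak S))$, where $\stkAut_{k_s}(\mathfrak S)$ is
the stack of 2-groups of its autoequivalences.
\item[$\bullet$] For a sheaf of algebras $\mathcal A$, the stack
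$\stkAut_{k_s}(\mathcal A^+)$ is associated with the crossed module
$\Ad\colon\mathcal A^\times\to\shaut_{k_s}(\mathcal A)$.
\item[$\bullet$] For an abelian sheaf $\mathcal G$, with stack of torsors
$\mathcal G[1]$, one has $H^1(X;\mathcal G[1])\simeq H^2(X;\mathcal G)$.
\end{itemize}
The action of $k_s^\times$ on the identity functor defines a functor of 2-groups
$$k_s^\times[1]\longrightarrow\stkAut_{k_s}(\stkw_X^s).$$
By the second fact and Lemma~\ref{le:aut}, it is an equivalence on each chart $U_i$, hence
on $X$. The other two facts give
$$\Gev_s(X)\simeq H^1(X;k_s^\times[1])\simeq H^2(X;k_s^\times).$$
\end{proof}

Let us compare this with the classification of \cite{P}. On series with constant
coefficients, $\|\cdot\|_r$ is submultiplicative, and it tends to $0$ with $r$ on
$\hbar k_s(0)$. So the logarithm identifies $1+\hbar k_s(0)$ with the vector space
$\hbar k_s(0)$, and
$$k_s^\times\simeq\Z\times\C^\times\times\hbar k_s(0).$$
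For $s=1$, the odd series correspond to the subgroup
$$k^*=\{a\in1+\hbar k_1(0):\ a(\hbar)a(-\hbar)=1\},$$
and the even ones to the subgroup $k^{\rm ev}$ of even elements of $1+\hbar k_1(0)$. Let
$\WKB(X)\simeq H^2(X;k^*)$ be the set of classes of WKB-algebroids in the sense of
\cite{P}.

\begin{corollary}
There is a bijection
$$\Gev_1(X)\simeq H^2(X;\Z)\oplus H^2(X;\C^\times)\oplus
H^2(X;k^{\rm ev})\oplus H^2(X;k^*).$$
The forgetful map $\WKB(X)\to\Gev_1(X)$ is the inclusion of the last summand.
\end{corollary}

\begin{proof}
Both classifications twist $\stkw_X$ by a cocycle of scalars. The forgetful map is
therefore induced by the split inclusion $k^*\subset k^\times$.
\end{proof}

\begin{remark}
The inclusion $k_s^\times\subset k_{s'}^\times$ also splits for $1\leq s\leq s'$. Hence
$\Gev_s(X)$ embeds in $\Gev_{s'}(X)$: allowing faster growth never identifies two
inequivalent quantizations.
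\end{remark}

\end{document}
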